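# A short proof of effective metastability for Halpern iterates in CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kohlenbach and Leuştean on the metastability of Halpern iterates in CAT(0) spaces. The proof compares the iterates with one later iterate, chosen by a pigeonhole argument on distances from the anchor. It uses no resolvents, projections, fixed points, weak compactness or Banach limits. We recover the original bound and lower the number of iterations in it from order $\varepsilon^{-4}$ to the optimal order $\varepsilon^{-2}$.

## 1. Introduction

### Setting

Let $C$ be a convex subset of a CAT(0) space, with diameter at most $M\in\mathbb Z_+=\{1,2,\dots\}$. Let $T:C\to C$ be nonexpansive, let $u,x_0\in C$, and let $\lambda_n\in[0,1]$. The Halpern iteration is
$$x_n=\lambda_nu\oplus(1-\lambda_n)Tx_{n-1}\qquad(n\ge1).$$

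We assume Wittmann's conditions: $\lambda_n\to0$, $\sum|\lambda_{n+1}-\lambda_n|<\infty$ and $\sum\lambda_n=\infty$. As in [KL12], they are witnessed by moduli $\alpha,\beta:(0,\infty)\to\mathbb Z_+$ and $\theta:\mathbb Z_+\to\mathbb Z_+$:
$$\lambda_n\le\delta\ \text{ for }n\ge\alpha(\delta),\qquad \sum_{j>\beta(\delta)}|\lambda_{j+1}-\lambda_j|\le\delta,\qquad \sum_{j=2}^{\theta(k)+1}\lambda_j\ge k .$$

Given $\varepsilon>0$ and $g:\mathbb N\to\mathbb N$, call $N$ *stable* if
$$d(x_m,x_n)\le\varepsilon\quad\text{for all }m,n\in[N,N+g(N)].$$
A *rate of metastability* is an upper bound for some stable $N$. The main theorem of Kohlenbach and Leuştean [KL12, Theorem 4.2] states that $(x_n)$ is Cauchy and gives an explicit rate $\Sigma(\varepsilon,g,M,\theta,\alpha,\beta)$. We recall $\Sigma$ in Section 3.

### Previous proofs

Convergence is due to Wittmann [W] in Hilbert spaces and to Saejung [S] in complete CAT(0) spaces. The quantitative proofs I know follow two routes.

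*Through resolvents.* Kohlenbach and Leuştean analysed Saejung's proof, which uses Banach limits. Their addendum [KL14] removes the remaining traces of those limits (see also [LN]). The simplified argument still has to:

- construct the points $z_t=tu\oplus(1-t)Tz_t$;
- prove metastability of $(z_t)$, a quantitative form of Browder's theorem;
- prove two inequalities relating $x_n$ to $z_t$;
- transfer an estimate from one value of $t$ to another.

Körnlein [Kö] follows this route under different conditions on $(\lambda_n)$. So does the recent work of Dumitru and Leuştean [DL] on a generalized iteration in Hilbert spaces.

*Through projections.* Kohlenbach [K] and Ferreira, Leuştean and Pinto [FLP] work in Hilbert spaces. They use a finitary form of the projection onto the fixed point set and of its variational inequality. Dinis and Pinto [DiP] extend this method to CAT(0) spaces using quasi-linearization, and obtain another rate for the Halpern iteration.

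The rates in [K, KL12, KL14, Kö, DL] iterate a function built from $g$ on the order of $\varepsilon^{-4}$ times.

### What is new

For $0<\delta<2$ put, as in [KL12],
$$\Phi(\delta)=\max\Big\{\alpha\big(\tfrac{\delta}{4M}\big),\ \theta\Big(\beta\big(\tfrac{\delta}{8M}\big)+1+\big\lceil\ln\tfrac{4M}{\delta}\big\rceil\Big)+1\Big\}.$$
Throughout, fix $\varepsilon\in(0,2)$ and $g:\mathbb N\to\mathbb N$, and put
$$\eta=\varepsilon^2/12,\qquad R=\lceil M^2/\eta\rceil,\qquad \ell=\lceil\ln(M^2/\eta)\rceil .$$

**Theorem 1.** *Define $a_0=1$ and*
$$N_i=\theta(a_i-1+\ell)+1,\qquad b_i=N_i+g(N_i),\qquad a_{i+1}=\Phi\Big(\frac{\eta}{2M(b_i-a_i)}\Big).$$
*Then one of $N_0,\dots,N_{R-1}$ is stable. In particular, $\max_{i<R}N_i$ is a rate of metastability, and $(x_n)$ is Cauchy.*

We assume neither completeness nor any monotonicity of $g,\alpha,\beta,\theta$.

The whole proof is Section 2. Like the earlier proofs, it starts with the standard estimate for $d(x_n,Tx_n)$. After that it needs only one application of the CAT(0) inequality (Lemma 3) and one pigeonhole argument (Proposition 4). These replace the entire resolvent or projection argument.

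Section 3 checks that the same argument gives the exact bound $\Sigma$ of [KL12], even with its $\lceil 576M^2(M+1)^4/\varepsilon^4\rceil$ iterations reduced to fewer than $12M^2/\varepsilon^2$. Section 4 shows that this order is optimal and identifies the limit.

Lemma 2 is known [W, L, KL12] and is reproved here. Lemma 3 is a simpler relative of an inequality that [S] and [KL12, Lemma 9.2] prove for the points $z_t$. Distance from the anchor is the monotone quantity in Halpern's treatment of $(z_t)$ [H]. Choosing a term of almost minimal norm goes back to Birkhoff's proof of the linear mean ergodic theorem [B], made quantitative in [KL09]. The step that is new, to my knowledge, is to use a later Halpern iterate, selected by its distance from $u$, as the comparison point.

## 2. The proof

Write $w_\lambda(z)=\lambda u\oplus(1-\lambda)z$, so that $w_0(z)=z$ and $w_1(z)=u$. We use three standard properties of CAT(0) spaces:
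$$d(w_\lambda(z),w_\mu(z))=|\lambda-\mu|\,d(u,z),\tag{G1}$$
$$d(w_\lambda(z),w_\lambda(z'))\le(1-\lambda)\,d(z,z'),\tag{G2}$$
$$d^2(w_\lambda(z),y)\le\lambda d^2(u,y)+(1-\lambda)d^2(z,y)-\lambda(1-\lambda)d^2(u,z).\tag{G3}$$
The first is the parametrization of a geodesic. For the others see [BH, Proposition II.2.2] and [DhP, Lemma 2.5]. Nothing else is quoted.

Put
$$\rho(y)=d(y,Ty),\qquad P(a,n)=\prod_{j=a+1}^n(1-\lambda_j).$$

Suppose that $s_j\le(1-\lambda_j)s_{j-1}+\lambda_jc+e_j$ for $a<j\le n$, where $c,e_j\ge0$. Rewriting this as $s_j-c\le(1-\lambda_j)(s_{j-1}-c)+e_j$ and iterating gives
$$s_n\le P(a,n)\,s_a+c+\sum_{j=a+1}^ne_j.\tag{1}$$

Also, for $a,k\in\mathbb Z_+$,
$$n\ge\theta(a-1+k)+1\quad\Longrightarrow\quad n>a\ \text{ and }\ P(a,n)\le e^{-k}.\tag{2}$$
Indeed, $\sum_{j=2}^n\lambda_j\ge a-1+k$, while $\sum_{j=2}^a\lambda_j\le a-1$, and $1-\lambda\le e^{-\lambda}$.

**Lemma 2.** *For $1\le a\le n$,*
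$$\rho(x_n)\le M\Big(\lambda_n+P(a,n)+\sum_{j\ge a}|\lambda_{j+1}-\lambda_j|\Big).\tag{3}$$
*Consequently, $\rho(x_n)\le\delta$ whenever $0<\delta<2$ and $n\ge\Phi(\delta)$.*

*Proof.* Let $v_j=d(x_j,x_{j-1})$. For $j\ge2$, pass from $x_j$ to $x_{j-1}$ through $w_{\lambda_j}(Tx_{j-2})$. By (G2) and (G1),
$$v_j\le(1-\lambda_j)v_{j-1}+M|\lambda_j-\lambda_{j-1}|.$$
Moreover,
$$\rho(x_n)\le d(x_n,Tx_{n-1})+d(Tx_{n-1},Tx_n)\le M\lambda_n+v_n.$$
So (3) follows from (1) with $c=0$.

For $n\ge\Phi(\delta)$, take $a=\beta(\delta/8M)+1$ and apply (2) with $k=1+\lceil\ln(4M/\delta)\rceil$. Each of the three terms in the bracket in (3) is then at most $\delta/4M$. ∎

**Lemma 3.** *For every $y\in C$ and $j\ge1$,*
$$d^2(x_j,y)\le(1-\lambda_j)\,d^2(x_{j-1},y)+\lambda_j\big(d^2(u,y)-d^2(u,x_j)\big)+2M\rho(y).$$

*Proof.* Let $z=Tx_{j-1}$. Then $d(z,y)\le d(x_{j-1},y)+\rho(y)$. All distances in $C$ are at most $M$, so
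$$d^2(z,y)\le d^2(x_{j-1},y)+2M\rho(y).$$
By (G1),
$$d^2(u,x_j)=(1-\lambda_j)^2d^2(u,z)\le(1-\lambda_j)\,d^2(u,z).$$
Insert both estimates into (G3) with $\lambda=\lambda_j$. ∎

Lemma 3 says that the iterates are drawn towards any almost fixed point that is not much farther from $u$ than they are. Late iterates are almost fixed, and their distance from $u$ cannot keep growing by a fixed amount. The next proposition makes this precise.

**Proposition 4.** *Let $0\le a_i<N_i\le b_i$, for $0\le i\le R$, be any integers such that, for each $i<R$,*

- **(a)** $M^2P(a_i,N_i)\le\eta$;
- **(b)** $2M(b_i-a_i)\,\rho(x_m)\le\eta$ *for all* $m\ge a_{i+1}$.

*Then for some $i<R$ we have $d(x_m,x_n)\le\varepsilon$ for all $m,n\in[N_i,b_i]$.*

*Proof.* Among the finitely many points $x_j$ with $a_i<j\le b_i$, let $y_i$ be one nearest to $u$. Put $r_i=d^2(u,y_i)$. Since $0\le r_i\le M^2\le R\eta$ for all $i\le R$, there is an $i<R$ with
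$$r_{i+1}\le r_i+\eta.$$

Put $y=y_{i+1}$. For $a_i<j\le b_i$ we have $d^2(u,y)-d^2(u,x_j)\le r_{i+1}-r_i\le\eta$. Hence Lemma 3 and (b) give
$$d^2(x_j,y)\le(1-\lambda_j)\,d^2(x_{j-1},y)+\lambda_j\eta+\frac{\eta}{b_i-a_i}.$$
By (1) and (a), every $n\in[N_i,b_i]$ satisfies
$$d^2(x_n,y)\le M^2P(a_i,n)+\eta+\eta\le3\eta=(\varepsilon/2)^2.$$
The triangle inequality finishes the proof. ∎

*Proof of Theorem 1.* By (2), we have $a_i<N_i$ and (a) holds. By Lemma 2, (b) holds. So Proposition 4 gives a stable $N_i$ with $i<R$.

If $(x_n)$ were not Cauchy, then for some $\varepsilon\in(0,2)$ we could choose each $g(N)$ so large that $N$ is not stable. This contradicts what we have just proved. ∎

## 3. The exact bound of Kohlenbach and Leuştean

Theorem 1 already gives a rate depending on the same data as $\Sigma$. To recover [KL12, Theorem 4.2] literally, we apply Proposition 4 to the integers that occur in the definition of $\Sigma$.

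Put
$$\varepsilon_0=\frac{\varepsilon^2}{24(M+1)^2},\qquad k_0=\lceil1/\varepsilon_0\rceil,\qquad L=\lceil M^2/\varepsilon_0^2\rceil,\qquad\theta^+(n)=\max_{1\le j\le n}\theta(j),$$
and
$$\begin{aligned}
\tilde\Phi(\delta)&=\theta\Big(\beta\big(\tfrac{\delta}{4M}\big)+1+\big\lceil\ln\tfrac{2M}{\delta}\big\rceil\Big)+1,\\
p_k&=\Big\lceil\frac{24M^2(k+1)}{\eta}\,\Phi\Big(\frac{\eta}{24M(k+1)}\Big)\Big\rceil,\\
A_k&=p_k+\tilde\Phi\Big(\frac{\eta}{4M(p_k+1)}\Big),\\
\Theta_k&=\theta(A_k-1+\ell)+1,\\
k_{i+1}&=k_0+\max\Big\{k_i,\ \Big\lceil\frac{M^2}{\eta}\big(\Theta_{k_i}+g(\Theta_{k_i})-A_{k_i}\big)\Big\rceil\Big\},\\
\Sigma_J&=\theta^+\Big(\max_{k_0\le k\le k_J}A_k-1+\ell\Big)+1.
\end{aligned}$$

The bound of [KL12, Theorem 4.2] is $\Sigma=\Sigma_L$. Indeed, in the notation of that paper,
$$p_k=\tilde P_k(\eta/2),\qquad A_k=\chi_k^*(\eta),\qquad\Theta_k=\Theta_k(\varepsilon^2/4),$$
$$\Delta_k^*(\varepsilon^2/4,g)=\frac{\eta}{\Theta_k+g(\Theta_k)-A_k},\qquad k_i=\widetilde{f^*}^{(i)}(0)+k_0.$$

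**Corollary 5.** *There is a stable $N\le\Sigma_{R-1}\le\Sigma_L$.*

*Proof.* Take $a_i=A_{k_i}$, $N_i=\Theta_{k_i}$ and $b_i=N_i+g(N_i)$. By (2), we have $a_i<N_i$ and (a) holds. By definition,
$$k_{i+1}\ge b_i-a_i,\qquad a_{i+1}\ge p_{k_{i+1}}\ge\Phi\Big(\frac{\eta}{24M(k_{i+1}+1)}\Big).$$
So Lemma 2 gives (b). By Proposition 4, some $N_i$ with $i<R$ is stable, and $N_i\le\Sigma_i$.

Finally, $\Sigma_J$ is nondecreasing in $J$, and $R\le L$ because $\varepsilon_0^2\le\varepsilon_0\le\eta$. ∎

**The product version.** In [KL12, Theorem 4.3], $\lambda_n\in(0,1)$ for $n\ge2$, and $\theta$ is replaced by a function $\vartheta$ such that $P(1,n)\le\delta$ for $n\ge\vartheta(\delta)+1$. For $a\ge1$, $0<D\le P(1,a)$ and $0<t<1$, we then have
$$n\ge\vartheta(Dt)+1\quad\Longrightarrow\quad n>a\ \text{ and }\ P(a,n)\le t,\tag{2'}$$
because $P(1,n)\le tP(1,a)<P(1,a)$.

That theorem uses
$$\Phi(\delta)=\max\{\alpha(\delta/4M),\ \vartheta(D\delta/4M)+1\},\qquad\tilde\Phi(\delta)=\vartheta(D\delta/2M)+1,$$
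$$\Theta_k=\vartheta(D_k\eta/M^2)+1,$$
where $0<D=D(\delta)\le P(1,\beta(\delta/4M)+1)$ and $0<D_k\le P(1,A_k)$.

By (3) and (2′), with $a=\beta(\delta/4M)+1$, Lemma 2 holds for this $\Phi$. The proof of Corollary 5, with (2′) in place of (2), then shows that some $\Theta_{k_i}$ with $i<R$ is stable. This gives the bound $\max_{k_0\le k\le k_L}\Theta_k$ stated there.

## 4. Two complements

Neither of the following is needed for the results above.

### The order $M^2/\varepsilon^2$ is optimal

Write $h^{(k)}$ for the $k$-th iterate of a function $h$.

**Proposition 6.** *Let $\lambda_n=1/(n+1)$.*

1. *There is always a stable $N\le G^{(R-1)}(R)$, where $G(n)=37R^3(n+g(n))^2$.*
2. *Let $g=2h$, where $h:\mathbb N\to\mathbb N$ is nondecreasing and $h(n)>n$. Let $K$ be an integer with $1\le K<M^2/(\pi\varepsilon)^2$. Then there is an example in a Euclidean space in which every stable $N$ is at least $h^{(K)}(0)$.*

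*Proof.* (1) Here $P(a,n)=(a+1)/(n+1)$. For $n\ge1$, (3) with $a=\lfloor\sqrt n\rfloor$ gives
$$\rho(x_n)\le M\Big(\frac{a+2}{n+1}+\frac1{a+1}\Big)\le\frac{3M}{\sqrt n}.$$
Take $N_i=G^{(i)}(R)$, $b_i=N_i+g(N_i)$, $a_0=0$ and $a_{i+1}=36R^2b_i^2$. Then $P(a_i,N_i)\le1/R$, which gives (a). For $m\ge a_{i+1}$ we have $2Mb_i\rho(x_m)\le M^2/R\le\eta$, which gives (b). Apply Proposition 4 and note that $(N_i)$ is increasing.

(2) We use the familiar rotation example for ergodic averages (compare [AR]). Put $m_k=h^{(k)}(0)$. Let $C$ be the closed ball of radius $M/2$ about $0$ in $\mathbb C^K$. Let $T$ multiply the $k$-th coordinate by $e^{\pi\mathrm i/m_k}$ for $1\le k\le K$. Let all coordinates of $u=x_0$ equal $M/(2\sqrt K)$.

Then $x_{n-1}=\frac1n\sum_{j<n}T^ju$. The $k$-th coordinate of $x_{2m_k-1}$ is $0$, while that of $x_{m_k-1}$ has modulus
$$\frac{M}{2\sqrt K}\cdot\frac{2}{m_k\,|1-e^{\pi\mathrm i/m_k}|}\ge\frac{M}{\pi\sqrt K}>\varepsilon.$$
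If $N<m_K$, choose $k$ with $m_{k-1}\le N<m_k$. Then $g(N)\ge2m_k$, so both indices lie in $[N,N+g(N)]$. Hence $N$ is not stable. ∎

If in (2) we also have $h(n)\ge333R^3(n+1)^2$, then $G\le h\circ h$ and $R\le h(0)$. The best uniform rate for $g=2h$ therefore lies between $h^{(K)}(0)$ and $h^{(2R)}(0)$. With $K$ maximal, both iteration counts have order $M^2/\varepsilon^2$.

### The limit

Suppose that $C$ is complete. Then $x_n$ converges to some $z\in C$ by Theorem 1, and $Tz=z$ by Lemma 2. For any fixed point $p$, Lemma 3 gives
$$\lambda_j\big(d^2(x_{j-1},p)+d^2(u,x_j)-d^2(u,p)\big)\le d^2(x_{j-1},p)-d^2(x_j,p).$$
The right side has bounded partial sums, the bracket on the left converges, and $\sum\lambda_j=\infty$. So the limit of the bracket is at most $0$:
$$d^2(z,p)+d^2(u,z)\le d^2(u,p).$$
Thus $z$ is the unique fixed point nearest to $u$.

The same conclusion holds if $C$ is unbounded and $T$ has a fixed point. For each fixed point $p$, apply the argument to the intersection of $C$ with a closed ball about $p$ containing $u$ and $x_0$. This set is bounded, complete, convex and $T$-invariant. So the convergence theorems of Wittmann and Saejung also follow.
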